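\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\underline{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\AUT}{AUT}
\DeclareMathOperator{\OUT}{OUT}
\DeclareMathOperator{\INN}{INN}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\String}{String}

\begin{document}

\title{The automorphism $(n+1)$-group of a Lie $n$-group}
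\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Hochschild, the automorphisms of a Lie group with finitely generated group of components form a Lie group. We prove the corresponding statement in every categorical dimension. Let $G$ be a finite-dimensional Lie $n$-group, strict or not, whose classifying space has finitely generated higher homotopy groups and a fundamental group of type $F_n$. Then the weak automorphisms of $G$ form a finite-dimensional Lie $(n+1)$-group $\AUT(G)$, whose tangent space consists of the derivations of $G$. Type $F_{n-1}$ does not suffice. For type $F_{n+1}$ we also show that every outer action of a compact simply connected Lie group on $G$ lifts to a coherent action. It follows that the universal $G$-gerbe is finite-dimensional, and that the string 2-group cannot act on $G$ unless its circle acts trivially.
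\end{abstract}

\tableofcontents

\section{Introduction}

A nonabelian gerbe for an $n$-group $G$ is a bundle whose fibre is the one-object $n$-groupoid $\B G$. Its structure group is the $(n+1)$-group $\AUT(G)$ of symmetries of $\B G$ \cite{Breen,NSS}. Roberts and Schreiber \cite{RS} examined these symmetries for strict 2-groups. They identified a 3-group of inner automorphisms with the universal 2-bundle, and proposed a sequence
$$
 Z(G)\longrightarrow \INN(G)\longrightarrow \AUT(G)\longrightarrow \OUT(G),
$$
whose last term they constructed only for ordinary groups. Their motivation came from differential geometry, where $G$ is a Lie $n$-group and automorphisms are expected to differentiate to derivations.

This raises a basic question: \emph{is $\AUT(G)$ again a Lie group, of one categorical dimension more?} One cannot restrict the question to strict automorphisms, since these depend on the presentation of $G$, and many Lie $n$-groups of interest are not strict. A weak automorphism is a smooth map out of an unspecified refinement of $G$. It depends on infinitely many parameters, as do the transformations between such maps. We show that all but finitely many of these parameters cancel, and that the answer is yes, under a finiteness condition which for $n=1$ is the classical one.

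\paragraph{The case of ordinary Lie groups.}
Let $G$ be a Lie group with finitely generated group of components. Three facts about it serve as our model.

First, $\Aut(G)$ is a Lie group \cite{Hochschild}. Thus the crossed module $G\to\Aut(G)$ is a Lie 2-group.

Second, the cokernel $\Out(G)$ has Lie algebra $H^1(G;\mathfrak g)$, the derivations modulo the inner ones. It may fail to be a Lie group, because the inner automorphisms need not form a closed subgroup. It is always the quotient of a Lie group by a countable subgroup.

Third, if $K$ is compact and simply connected, every homomorphism $K\to\Out(G)$ lifts to $\Aut(G)$, by Levi's theorem (compare \cite{HochschildKernels}). This fails in infinite dimensions. The outer action of $K$ on the central extension of its loop group is obstructed, and the obstruction defines the string 2-group \cite{BCSS}.

Our two main results extend these facts to all $n$. For the third one this is perhaps unexpected. Lifting an outer action on an $n$-group meets $n$ successive obstructions, as in Cooke's theory of homotopy actions \cite{Cooke}, and they lie in groups such as $H^3(\B K;U(1))$ which are not zero. Moreover $G$ itself may now be a string 2-group. The obstructions nevertheless vanish.

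Earlier results beyond $n=1$ are algebraic or treat particular examples. Automorphisms of discrete crossed modules were studied by Norrie \cite{Norrie} and by Brown and Gilbert \cite{BrownGilbert}. Lang, Liu and Sheng \cite{LLS} integrated the derivations of a Lie 2-algebra to automorphisms of that algebra. Waldorf \cite{Waldorf} computed automorphism 2-groups of categorical tori, and Weis \cite{Weis} the centres of string 2-groups. We know of no earlier general result on the weak automorphisms of Lie $n$-groups, even for $n=2$.

\paragraph{The formulation in terms of homotopy sheaves.}
Where \cite{RS} describe a higher group by a complex of groups, we use its homotopy sheaves and $k$-invariants. Call a sheaf of groups \emph{quasi-Lie} if it is a Lie group modulo a countable subgroup. We show that a stack of $n$-groups is a Lie $n$-group exactly when its homotopy sheaves are quasi-Lie and the top one is a Lie group.

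Such sheaves appear in Henriques' integration of $L_\infty$-algebras \cite{Henriques}. Finite-dimensional models have been built along Postnikov towers by Schommer-Pries \cite{SP}, Wolfson \cite{Wolfson}, and Rogers and Wolfson \cite{RW}, and one half of our criterion follows their method.

The criterion reduces the problem to a computation of homotopy sheaves. For this we climb a Postnikov tower, as Kahn \cite{Kahn} and Sullivan \cite{Sullivan} do for self-equivalences of spaces. The work lies in controlling cohomology in smooth families, and in controlling the stabilizer of the last $k$-invariant, which may lie in a group of infinite dimension.

\paragraph{Plan.}
\begin{itemize}
\item Part \ref{sec:groups} fixes conventions and decomposes an $n$-group into a Lie group and abelian layers.
\item Part \ref{sec:main} states the results.
\item Part \ref{sec:cohomology} proves the finiteness statements for cohomology.
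\item Part \ref{sec:aut} shows that $\AUT(G)$ is a Lie $(n+1)$-group.
\item Part \ref{sec:properties} treats derivations, the sharpness of the hypotheses, outer actions and examples.
\item Part \ref{sec:gerbes} applies this to universal gerbes.
\item Two appendices prove the criteria for quasi-Lie groups and for Lie $n$-groups.
\end{itemize}

\section{Lie $n$-groups in terms of Lie groups}\label{sec:groups}

\subsection{Conventions for stacks and Lie $n$-groups}

Manifolds are Hausdorff, second countable and of constant finite dimension. In order to treat derivations along with automorphisms, we allow infinitesimal parameters \cite{Dubuc}. A \emph{test object} is a product $U=\R^d\times\Spec W$, where $W$ is a finite-dimensional commutative local $\R$-algebra with residue field $\R$. Its algebra of functions is $\OO(U)=C^\infty(\R^d)\otimes W$, and its covers come from open covers of $\R^d$. We put $\D=\Spec\R[\epsilon]/(\epsilon^2)$.

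A \emph{stack} is a simplicial presheaf on this site, up to local weak equivalence. We write $\pi_j$ for homotopy \emph{sheaves}. The symbols $\Map$, $\Aut$ and $\Aut_*$ denote the stacks of maps, of self-equivalences and of pointed self-equivalences. We use the following standard facts \cite{NSS,Schreiber}.

\begin{itemize}
\item Manifolds embed fully faithfully in stacks. Surjective submersions become epimorphisms. Pullbacks of submersions and fibres of maps of constant rank are preserved. Evaluation on $\pt$ and on $\D$ commutes with all $\pi_j$, since these objects have only trivial covers.

\item A constant stack is called \emph{discrete}. Subgroups, quotients and extensions of discrete groups are discrete. The inclusion of discrete stacks has a left adjoint $Y\mapsto|Y|$, which sends a simplicial manifold to its fat realization. It preserves colimits and finite products, and hence fibre sequences over a pointed connected base.

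\item A \emph{local system} on a pointed connected stack $Y$ is an abelian sheaf $A$ with an action of $\pi_1Y$. For $k\ge1$ we have $\B\Aut(\B^kA)\simeq\B^{k+1}A\mm\Aut(A)$. A bundle over $Y$ with fibre $\B^kA$ is therefore given by such an action and a class in $H^{k+1}(Y;A)$.
\end{itemize}

An \emph{$n$-group} $G$ is a group stack whose delooping $\B G$ is $n$-truncated. Here $n\geq1$.

\begin{definition}[\cite{Henriques}]
An $n$-group $G$ is a {\bf Lie $n$-group} if $\B G$ is presented by a simplicial manifold $X_\bullet$ with $X_0=\pt$ whose horn maps $X_m\to\Lambda^m_i(X)$ are surjective submersions for $m\ge1$ and diffeomorphisms for $m>n$.
\end{definition}

The horn spaces $\Lambda^m_i(X)$ are then manifolds, being iterated pullbacks of lower horn maps. Crossed modules of Lie groups give Lie 2-groups. The string 2-groups are Lie 2-groups too \cite{SP,RW}.

\begin{definition}
For an $n$-group $G$ we put
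$$
 \AUT(G)=\Aut(\B G),\qquad Z(G)=\Omega\AUT(G),\qquad \OUT(G)=\pi_0\AUT(G).
$$
The space $\Der(G)$ of {\bf derivations} is the space of vector fields on $\B G$, that is, of extensions of the identity to a map $\D\times\B G\to\B G$.
\end{definition}

\begin{definition}
A Lie $n$-group $G$ has {\bf type $F_m$} if the groups $\pi_j|\B G|$, $j\ge2$, are finitely generated, and $\Gamma=\pi_1|\B G|$ has a classifying CW complex with finite $m$-skeleton.
\end{definition}

An ordinary Lie group has type $F_1$ if and only if its group of components is finitely generated.

\subsection{Quasi-Lie groups}

\begin{definition}
A sheaf of groups is {\bf quasi-Lie} if it is isomorphic to $L/\Lambda$, where $L$ is a Lie group and $\Lambda$ is a countable normal subgroup, regarded as a discrete sheaf. A group stack is quasi-Lie if all its homotopy sheaves are.
\end{definition}

The map $L\to Q=L/\Lambda$ is a covering, so elementary Lie theory applies to $Q$. There is an identity component $Q^0$, and $Q/Q^0$ is countable and discrete. There is a Lie algebra $\Lie Q=\ker(Q(\D)\to Q(\pt))$, and the functor $\Lie$ is exact. Homomorphisms to $Q$ from a simply connected Lie group correspond to homomorphisms of Lie algebras, also in families. A connected abelian $Q$ has the form $V/\Lambda$ with $V=\Lie Q$. If $Q$ is a subgroup of a Lie group, then $\Lambda$ is closed and $Q$ is a Lie group.

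The following criterion, in the spirit of Barre's $Q$-manifolds \cite{Barre}, is proved in Appendix \ref{app:criterion}.

\begin{lemma}\label{lem:criterion}
Let $Q$ be a sheaf of groups. Suppose there are manifolds $T$ and $R$ and epimorphisms $q:T\to Q$ and $(s,t):R\to T\times_QT$, such that $s$ and $t$ are submersions and $(s,t):R\to T\times T$ has constant rank. Then $Q$ is quasi-Lie.
\end{lemma}

\begin{lemma}\label{lem:closure}
Let $Q$ be a quasi-Lie group.
\begin{enumerate}
\item[(a)] If $Q$ acts on the underlying sheaf of a quasi-Lie group $M$, the stabilizer of any point is quasi-Lie.
\item[(b)] Quasi-Lie groups are closed under fibre products, kernels, images, quotients by normal quasi-Lie subgroups, and extensions.
\item[(c)] Any subgroup of $Q$ containing $Q^0$ is quasi-Lie. So is any countable intersection of quasi-Lie subgroups.
\item[(d)] Let $Q\to Q'$ be an epimorphism of quasi-Lie groups and $K$ a simply connected semisimple Lie group. Every homomorphism $K\to Q'$ lifts to $Q$. If the kernel is abelian, any two lifts are conjugate by a point of $Q$.
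\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Q=L/\Lambda$, and let $\widetilde M\to M$ be a covering by a Lie group. The orbit map gives a covering $\widetilde L=L\times_M\widetilde M$ of $L$ and a smooth map $\widetilde L\to\widetilde M$. This map has constant rank, because the action of an element of $L$ on $M$ lifts locally to diffeomorphisms of $\widetilde M$. The stabilizer in $L$ is one of its fibres, and so is a Lie group. Now divide by $\Lambda$.

(b) The fibre product $Q_1\times_QQ_2$ is the stabilizer of $1$ for the action of $Q_1\times Q_2$ on $Q$ by left and right translation. This includes kernels.

For the quotient by a normal subgroup $L'/\Lambda'$, apply Lemma \ref{lem:criterion} with $T=L$ and $R=(L\times L')\times_QL$, where $L\times L'\to Q$ is multiplication. An image is a quotient by a kernel.

Let $E$ be an extension of $Q$ by $L'/\Lambda'$. Choose lifts $\sigma_i:U_i\to E$ over a countable open cover of $L$, and map $T=\coprod_i U_i\times L'$ to $E$ by $(u,l)\mapsto\sigma_i(u)l$. The base change of this map to any manifold is a surjective local diffeomorphism of manifolds. So Lemma \ref{lem:criterion} applies with $R=T\times_ET$.

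(c) A subgroup containing $Q^0$ is a union of components. For the second claim we may assume by (b) that the subgroups $Q_i$ decrease. Their Lie algebras, and hence their identity components, are eventually constant. For large $i$ the intersection therefore lies between $Q_i^0$ and $Q_i$.

(d) On Lie algebras these are Levi's theorem and Whitehead's first lemma.
\end{proof}

\subsection{Layers}

\begin{definition}
A {\bf layer of degree $k\ge1$} is a map $X\to Y$ of pointed connected $k$-truncated stacks with fibre $\B^kA$, where $A\subset\pi_kX$ is an abelian quasi-Lie subgroup which is preserved by the sheaf $\Aut(\pi_kX)$ and is either discrete or connected. We put
$$
 (D,d)=(A,k)\ \text{ if $A$ is discrete},\qquad (D,d)=(\Lambda,k+1)\ \text{ if }A=V/\Lambda .
$$
Thus $|\B^kA|\simeq\B^dD$.
\end{definition}

\begin{lemma}\label{lem:tower}
Let $X$ be pointed, connected and $n$-truncated, with quasi-Lie homotopy sheaves. There is a finite tower of layers of nondecreasing degrees $\le n$
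$$
 X=Y_r\to\dots\to Y_1\to Y_0=\B P_0,
$$
where $P_0$ is a Lie group with semisimple (possibly zero) Lie algebra. All $|Y_i|$ have the same fundamental group. If $\pi_j|X|$ is finitely generated for all $j\ge2$, so are the groups $D$ of all the layers.
\end{lemma}

\begin{proof}
Let $P=\pi_1X$. The derived series of the radical of $\Lie P$ integrates to connected subgroups $R_0\supset R_1\supset\cdots$ of $P$. The first stages are $Y_i=\B(P/R_i)$. The group $P_0=P/R_0$ is a Lie group, since central subgroups of connected semisimple Lie groups are closed.

For $k\ge2$, push the $k$-invariant of $\tau_{\le k}X\to\tau_{\le k-1}X$ forward to $\pi_kX/(\pi_kX)^0$. This factors the map into a connected layer on top of a discrete one. All subgroups used are characteristic. This remains true with infinitesimal parameters, because the automorphism sheaf of a Lie algebra is a Lie group by Lemma \ref{lem:closure}(a).

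The fibre of $|Y_i|\to|Y_{i-1}|$ is $\B^{d_i}D_i$, with $2\le d_1\le d_2\le\cdots$. So the fundamental groups agree. By upward induction, $\pi_j|Y_{i-1}|$ is finitely generated for $j>d_i$. If all higher homotopy groups of $|Y_i|$ are finitely generated, the exact sequence $\pi_{d_i+1}|Y_{i-1}|\to D_i\to\pi_{d_i}|Y_i|$ shows that $D_i$ is too. Then so are the higher homotopy groups of $|Y_{i-1}|$, and downward induction finishes the proof.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{$\AUT(G)$ is a Lie $(n+1)$-group}

\begin{theorem}\label{thm:aut}
Let $G$ be a Lie $n$-group of type $F_n$.
\begin{enumerate}
\item[(a)] $\AUT(G)$ is a Lie $(n+1)$-group, $Z(G)$ is a Lie $n$-group, and $\OUT(G)$ is quasi-Lie.
\item[(b)] The tangent space of $\AUT(G)$ at the identity is $\Der(G)$. In particular $\Lie\pi_j\AUT(G)\cong\pi_j\Der(G)$ for all $j$.
\end{enumerate}
For every $n\geq 1$ there is a Lie $n$-group of type $F_{n-1}$ whose automorphisms do not form a Lie $m$-group for any $m$.
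\end{theorem}

\subsection{Outer actions of compact groups}

\begin{theorem}\label{thm:lift}
Let $G$ be a Lie $n$-group of type $F_{n+1}$ and $K$ a compact simply connected Lie group. Every homomorphism $K\to\OUT(G)$ lifts to a homomorphism of group stacks $K\to\AUT(G)$.
\end{theorem}

If $K$ is moreover simple, the classes $\ell\in H^3(\B K;U(1))\cong H^4(|\B K|;\Z)\cong\Z$ define the 2-groups $\String_\ell(K)$.

\begin{corollary}\label{cor:string}
Let $H$ be a group stack with $\tau_{\le2}\B H\simeq\B\String_\ell(K)$ and $\ell\ne0$. For every Lie $n$-group $G$ of type $F_{n+1}$, every homomorphism $H\to\AUT(G)$ is zero on $\pi_1H=U(1)$.
\end{corollary}

So neither the string 2-group nor the fivebrane 6-group is the automorphism group of such a $G$, however large $n$ is. The actions of the string 2-group constructed in \cite{BCSS,KLW} are on infinite-dimensional objects.

\subsection{Recognizing Lie $n$-groups}

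Both theorems rest on the following, which is proved in Appendix \ref{app:recognition}.

\begin{theorem}\label{thm:recognition}
An $n$-group $G$ is a Lie $n$-group if and only if it is quasi-Lie and $\pi_n\B G$ is a Lie group.
\end{theorem}

By Lemma \ref{lem:closure}(b) and the long exact sequence of homotopy sheaves, it follows that Lie $n$-groups are closed under homotopy fibre products, with no transversality assumption.

\section{Cohomology in families}\label{sec:cohomology}

For a local system $A$ on $Y$, let $\HH^j(Y;A)$ be the sheafification of $U\mapsto H^j(U\times Y;A)$. Its group of points is $H^j(Y;A)$. If $A$ is discrete, it is the discrete group $H^j(|Y|;A)$.

Consider two classes of abelian sheaves: finitely generated discrete groups, and finite-dimensional real vector spaces. Each is closed under kernels, cokernels and extensions. (An extension $E$ of vector spaces is quasi-Lie, and $\exp:\Lie E\to E$ is an isomorphism by the five lemma.) Call a pointed connected stack $Y$ \emph{tame} if, for every local system $C$ in either class, all $\HH^j(Y;C)$ lie in the same class.

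\begin{lemma}\label{lem:tame}
The following stacks are tame:
\begin{enumerate}
\item[(a)] the total space of a bundle with tame base and tame fibre;
\item[(b)] a connected CW complex with finite skeleta, regarded as a discrete stack;
\item[(c)] $\B L$, for a connected Lie group $L$;
\item[(d)] the fibre $\B^kA$ of a layer whose group $D$ is finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Leray spectral sequence and (b) from cellular cochains.

In (c), the discrete case holds because $|\B L|$ has finite type. For a representation $V$, the group $H^j(U\times\B L;V)$ is the smooth cohomology of $L$ with values in the Fr\'echet module $\OO(U)\otimes V$. The van Est theorem \cite{HM} identifies smooth cohomology with Lie algebra cohomology relative to a maximal compact subgroup. If $\mathfrak k\subset\mathfrak l$ are the two Lie algebras, we obtain $\OO(U)\otimes H^j(\mathfrak l,\mathfrak k;V)$, naturally in $U$.

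In (d), the discrete case is (b). For a vector space $V$ and $k\ge2$, the stack $\B^kV$ is the colimit of $[p]\mapsto\B^{k-1}(V^p)$. The spectral sequence of this colimit shows that it is tame, by induction from (c). For $A=V/\Lambda$ use the bundle $\B^kV\to\B^kA\to\B^{k+1}\Lambda$.
\end{proof}

Write $\Aut(Y,A)$ for the group stack of pairs consisting of a self-equivalence $f$ of $Y$ and an isomorphism $A\cong f^*A$. Its pointed version is $\Aut_*(Y,A)$. Both act on $\HH^j(Y;A)$.

\begin{proposition}\label{prop:cohomology}
Let $Y$ be a stage in the tower of a Lie $n$-group of type $F_m$, where $m\ge1$. Let $A$ be a local system on $Y$ which is either finitely generated and discrete, or of the form $V/\Lambda$ with $\Lambda$ finitely generated.
\begin{enumerate}
\item[(a)] For $j\le m$ the sheaf $\HH^j(Y;A)$ is quasi-Lie. It is a finite-dimensional vector space if $A$ is one.
\item[(b)] Suppose $Q=\pi_0\Aut_*(Y,A)$ is quasi-Lie. Then for every $j$ and every $\kappa\in H^j(Y;A)$, the stabilizer of $\kappa$ in $Q$ is quasi-Lie.
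\end{enumerate}
\end{proposition}

\begin{proof}
Represent $\B\Gamma$ by a countable CW complex with finite $m$-skeleton. Exhaust it by finite subcomplexes $B_1\subset B_2\subset\cdots$ containing that skeleton, and put $Y^{(i)}=Y\times_{\B\Gamma}B_i$. The fibre of $Y\to\B\Gamma$ is built from $\B P_0^0$ and the fibres of the layers, so each $Y^{(i)}$ is tame by Lemmas \ref{lem:tower} and \ref{lem:tame}. By the long exact sequence of $\Lambda\to V\to V/\Lambda$, all the sheaves $\HH^j(Y^{(i)};A)$ are quasi-Lie.

Discrete groups and vector spaces have no higher cohomology on a test object $U$. Hence neither do abelian quasi-Lie groups, and
$$
 H^j(U\times Y^{(i)};A)=\HH^j(Y^{(i)};A)(U).
$$
We now use Milnor's exact sequence for $Y=\operatorname{colim}Y^{(i)}$.

(a) The restriction maps from $Y^{(i+1)}$ to $Y^{(i)}$ are bijective in degrees $<m$ and injective in degree $m$. So for $j\le m$ there is no $\lim^1$ term, and $\HH^j(Y;A)$ is the intersection of the $\HH^j(Y^{(i)};A)$. Apply Lemma \ref{lem:closure}(c).

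(b) By Lemma \ref{lem:closure}(b) it suffices to treat the stabilizer in $Q^0$. If $A$ is discrete then so is $\HH^j(Y;A)$, and $Q^0$ fixes $\kappa$. Let $A=V/\Lambda$. In every degree the tower $\OO(U)\otimes H^j(Y^{(i)};V)$ satisfies the Mittag-Leffler condition. Therefore the map
\begin{equation}\label{eq:inj}
 \HH^j(Y;V)\longrightarrow\prod_i\HH^j(Y^{(i)};V)
\end{equation}
is injective.

A pointed automorphism of $Y$ which induces the identity on $\Gamma$ is, in a unique way, an automorphism over $\B\Gamma$. So $Q^0$ acts on each $\HH^j(Y^{(i)};A)$. Let $S\subset Q^0$ be the intersection of the stabilizers of the restrictions of $\kappa$. It is quasi-Lie by Lemma \ref{lem:closure}(a),(c), and it contains the stabilizer of $\kappa$. It remains to show that $S^0$ fixes $\kappa$.

Let $\widetilde S$ be the simply connected Lie group covering $S^0$, and define
$$
 c:\widetilde S\to\HH^j(Y;A),\qquad c(s)=s\kappa-\kappa .
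$$
The image of $c$ in the discrete group $\HH^{j+1}(Y;\Lambda)$ is zero, and the kernel of $\HH^j(Y;V)\to\HH^j(Y;A)$ is discrete. Hence $c$ lifts to a map $\tilde c:\widetilde S\to\HH^j(Y;V)$ with $\tilde c(1)=0$. The restriction of $c$ to $Y^{(i)}$ vanishes. So the restriction of $\tilde c$ takes values in a discrete group, and vanishes too. By (\ref{eq:inj}) we have $\tilde c=0$.
\end{proof}

\section{The $(n+1)$-group $\AUT(G)$}\label{sec:aut}

In this part $G$ is a Lie $n$-group of type $F_n$. By Theorem \ref{thm:recognition}, the stack $\B G$ has a tower as in Lemma \ref{lem:tower}. For any stage $Y$ there is a fibre sequence
$$
 Y\to\B\Aut_*(Y)\to\B\Aut(Y).
$$
By Lemma \ref{lem:closure}(b), $\Aut(Y)$ is quasi-Lie if and only if $\Aut_*(Y)$ is. The same holds for pairs $(Y,A)$.

\subsection{The semisimple base}

\begin{lemma}\label{lem:base}
$\Aut(\B P_0)$ is quasi-Lie and $\pi_0\Aut(\B P_0)$ is discrete.
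\end{lemma}

\begin{proof}
We have $\Aut_*(\B P_0)=\Aut(P_0)$. Consider the homomorphism
$$
 \Aut(P_0)\to\Aut(\Gamma)\times\Aut(\Lie P_0).
$$
Its kernel is the group of crossed homomorphisms from $\Gamma$ to the centre of $P_0^0$. That centre is countable and discrete, and $\Gamma$ is finitely generated. So the kernel and $\Aut(\Gamma)$ are both countable and discrete. The image contains the identity component of the target, which consists of inner automorphisms. Hence $\Aut(P_0)$ is quasi-Lie, and $P_0\to\Aut(P_0)$ is an isomorphism on Lie algebras.
\end{proof}

\subsection{Adding a layer}

\begin{proposition}\label{prop:sequence}
Let $q:X\to Y$ be a layer of degree $k$, with group $A$ and class $\kappa\in H^{k+1}(Y;A)$. There is a homomorphism $\Aut(X)\to\Aut(Y,A)$ and an exact sequence
\begin{multline*}
 \cdots\to\HH^{k-1}(Y;A)\to\pi_1\Aut(X)\to\pi_1\Aut(Y,A)\\
 \to\HH^k(Y;A)\to\pi_0\Aut(X)\to\Stab(\kappa)\to1,
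\end{multline*}
where $\Stab(\kappa)\subset\pi_0\Aut(Y,A)$.
\end{proposition}

\begin{proof}
Since $Y$ is $k$-truncated, the stack of pointed maps $\B^kA\to Y$ is the sheaf $\Hom(A,\pi_kY)$. So the constant maps form a full substack of $\Map(\B^kA,Y)$. Taking sections over $Y$, we find that $q^*$ identifies $\Map(Y,Y)$ with the full substack of $\Map(X,Y)$ on the maps which kill $A\subset\pi_kX$. As $A$ is characteristic, every automorphism of $X$ descends to $Y$, uniquely up to contractible choice. Thus $\Aut(X)$ is the automorphism stack of the arrow $q$.

Let $\mathcal S$ be the stack of $\B^kA$-bundles over $Y$ with the given local system. It has $\pi_j\mathcal S=\HH^{k+1-j}(Y;A)$. The automorphism stack of $q$ is the homotopy stabilizer of $q\in\mathcal S$ under the action of $\Aut(Y,A)$. The stated sequence is the long exact sequence of the orbit map.
\end{proof}

\begin{lemma}\label{lem:pair}
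For a layer $X\to Y$ in the tower of $\B G$, if $\Aut(Y)$ is quasi-Lie then so is $\Aut(Y,A)$.
\end{lemma}

\begin{proof}
If $A$ is discrete, $\Aut(A)$ is countable and discrete. If $A=V/\Lambda$, then $\Aut(A)\subset\GL(V)$ is an extension of a subgroup of the countable group $\Aut(\Lambda)$ by the Lie group of linear automorphisms fixing $\Lambda$ pointwise. In both cases $Q=\pi_0\Aut_*(Y)\times\Aut(A)$ is quasi-Lie.

Let $\rho:P=\pi_1Y\to\Aut(A)$ be the action. Then $\Aut_*(Y,A)$ is the full substack of $\Aut_*(Y)\times\Aut(A)$ lying over the stabilizer of $\rho$ in $Q$. It suffices to show that the stabilizer in $Q^0$ is quasi-Lie. For discrete $A$ it is all of $Q^0$.

For connected $A$, let $S\subset Q^0$ be the stabilizer of $d\rho\in\Hom(\Lie P,\mathfrak{gl}(V))$. It is quasi-Lie, fixes $\rho|_{P^0}$, and preserves each component $C$ of $P$. So it acts on the sheaf of maps $\sigma:C\to\GL(V)$ satisfying $\sigma(cp)=\sigma(c)\rho(p)$ for $p\in P^0$. Evaluation at a point of $C$ identifies this sheaf with $\GL(V)$. Hence the stabilizer of $\rho|_C$ is quasi-Lie. The stabilizer of $\rho$ is the intersection of these countably many groups.
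\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}(a)]
We show by induction that $\Aut(Y)$ is quasi-Lie for every stage $Y$, starting from Lemma \ref{lem:base}. Let $X\to Y$ be the next layer, of degree $k\le n$. Then $\Aut(Y,A)$ is quasi-Lie by Lemma \ref{lem:pair}. The sheaves $\HH^j(Y;A)$ with $j\le k$ are quasi-Lie by Proposition \ref{prop:cohomology}(a). The group $\Stab(\kappa)$ is the image of the stabilizer in $\pi_0\Aut_*(Y,A)$, so it is quasi-Lie by Proposition \ref{prop:cohomology}(b). Proposition \ref{prop:sequence} and Lemma \ref{lem:closure}(b) now show that $\Aut(X)$ is quasi-Lie.

Thus $\AUT(G)$ is quasi-Lie. As $\B G$ is connected and $n$-truncated, $\Aut_*(\B G)$ is $(n-1)$-truncated. So $\AUT(G)$ is $n$-truncated, and $\pi_n\AUT(G)$ is a subgroup of the Lie group $\pi_n\B G$, hence a Lie group. It is the top homotopy sheaf of both $\B\AUT(G)$ and $\B Z(G)$. Apply Theorem \ref{thm:recognition}.
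\end{proof}

\section{Properties of $\AUT(G)$}\label{sec:properties}

\subsection{Derivations}

\begin{proof}[Proof of Theorem \ref{thm:aut}(b)]
The tangent space is the fibre of $\AUT(G)(\D)\to\AUT(G)(\pt)$ over the identity. It consists of those derivations which are invertible as maps $\D\times\B G\to\D\times\B G$ over $\D$. We claim that every derivation is invertible. Since $\B G(\D)$ is connected, we may take the map to be pointed. On each homotopy sheaf $Q$ it induces a self-map of $\D\times Q$ which reduces to the identity. This is a vector field on the quasi-Lie group $Q$, and the opposite vector field is its inverse. The claim follows.

The map $\AUT(G)(\D)\to\AUT(G)(\pt)$ has a section, and both evaluations commute with $\pi_j$. So $\pi_j$ of its fibre is $\Lie\pi_j\AUT(G)$.
\end{proof}

In particular every vector field on $\B G$ is complete, in the sense that it generates a one-parameter subgroup of $\OUT(G)$.

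\subsection{Sharpness}

Let $\Gamma$ be the kernel of the homomorphism from a product of $n$ free groups of rank two to $\Z$ which sends every generator to $1$. This group has type $F_{n-1}$, and $H^n(\Gamma;\R)$ has infinite dimension \cite{Bieri}. The stack $\B G=\B\Gamma\times\B^n\R$ defines a Lie $n$-group of type $F_{n-1}$.

A class $c\in H^n(\Gamma;\R)$ gives an automorphism $(x,y)\mapsto(x,y+c(x))$, from which $c$ is recovered by restriction to $\B\Gamma$. Thus $\OUT(G)$ contains vector spaces of arbitrarily large dimension, and is not quasi-Lie. With Theorem \ref{thm:recognition} this proves the last assertion of Theorem \ref{thm:aut}.

The condition on higher homotopy groups cannot be dropped either. If $F$ is free abelian of countably infinite rank and $\B G=\B^n(F\times\R)$, then $\OUT(G)$ contains $\Hom(F,\R)$.

\subsection{Lifting outer actions}

An action of $K$ on a stack $Y$ is a homomorphism $K\to\Aut(Y)$, or equivalently a bundle $Y\to Y\mm K\to\B K$. Call it \emph{topologically trivial} if the canonical map $Y\to|Y|$ extends to a map $r:Y\mm K\to|Y|$. Carrying this property up the tower is what removes the integral obstructions. Averaging over $K$ removes the real ones.

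\begin{proof}[Proof of Theorem \ref{thm:lift}]
We prove for every stage $Y$ that each homomorphism $K\to\pi_0\Aut(Y)$ lifts to a topologically trivial action. For $\B P_0$ the trivial action does this, by Lemma \ref{lem:base}. Let $X\to Y$ be a layer with data $A,k,\kappa,D,d$, and assume the claim for $Y$. Let $\varphi:K\to\pi_0\Aut(X)$ be given, and let $\varphi_1:K\to\pi_0\Aut(Y,A)$ be the induced homomorphism.

\emph{Step 1: the action on $(Y,A)$.} Lift the induced homomorphism $K\to\pi_0\Aut(Y)$ to a topologically trivial action, with map $r$. Put
$$
 K'=K\times_{\Aut(Y)}\Aut(Y,A).
$$
This is a sheaf of groups. It is an extension of $K$ by the automorphism group of the local system $A$, which is the kernel of $\pi_0\Aut_*(Y,A)\to\pi_0\Aut_*(Y)$. So $K'$ is quasi-Lie. The map $K'\to K\times_{\pi_0\Aut(Y)}\pi_0\Aut(Y,A)$ is an epimorphism, and $(\mathrm{id},\varphi_1)$ lifts through it by Lemma \ref{lem:closure}(d). We obtain an extension of $A$ to a local system on $Y\mm K$, for which $K$ acts on cohomology through $\varphi_1$. In particular $K$ fixes $\kappa$.

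\emph{Step 2: extending $\kappa$.} Let $\lambda\in H^{d+1}(|Y|;D)$ be $\kappa$ if $A$ is discrete, and the Bockstein $\delta\kappa$ if $A=V/\Lambda$. Since $|\B K|$ is 2-connected, the discrete local system $D$ on $Y\mm K$ is pulled back along $r$. We shall extend $\kappa$ to a class $\hat\kappa\in H^{k+1}(Y\mm K;A)$ with $\hat\kappa=r^*\lambda$ in the first case and $\delta\hat\kappa=r^*\lambda$ in the second. In the first case there is nothing to do.

In the second case, the sheaves $\HH^j(Y;V)$ with $j\le k+1$ are finite-dimensional representations of $K$, by Proposition \ref{prop:cohomology}(a) and type $F_{n+1}$. They have no higher cohomology on $\B K$, as $K$ is compact. The Leray spectral sequence then gives
\begin{equation}\label{eq:average}
 H^{k+1}(Y\mm K;V)\cong H^{k+1}(Y;V)^K,\qquad H^{k+2}(Y\mm K;V)\hookrightarrow H^{k+2}(Y;V).
\end{equation}
The image of $r^*\lambda$ in $H^{k+2}(Y\mm K;V)$ restricts to zero on $Y$, so it is zero. Hence $r^*\lambda=\delta\kappa'$ for some $\kappa'\in H^{k+1}(Y\mm K;A)$.

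The difference $\kappa-\kappa'|_Y$ is fixed by $K$ and is the image of a class $v\in H^{k+1}(Y;V)$. The continuous map $g\mapsto gv-v$ takes values in the image of the countable group $H^{k+1}(Y;\Lambda)$, so it vanishes. By (\ref{eq:average}), $v$ extends to $Y\mm K$. Adding the image of this extension to $\kappa'$ gives $\hat\kappa$.

\emph{Step 3: the action on $X$.} The class $\hat\kappa$ defines a bundle $\widehat X\to Y\mm K$ which restricts to $X\to Y$. So $\widehat X=X\mm K$ for an action which induces $\varphi_1$. Let $T\to|Y|$ be the bundle with fibre $\B^dD$ and class $\lambda$. By the choice of $\hat\kappa$ there is a map $\widehat X\to T$ over $r$ which on fibres is the canonical map $\B^kA\to|\B^kA|$. Its restriction to $X$ induces an equivalence $|X|\to T$. Hence the action is topologically trivial.

This action gives a homomorphism $\varphi':K\to\pi_0\Aut(X)$. Both $\varphi$ and $\varphi'$ lift $\varphi_1$, and the kernel of $\pi_0\Aut(X)\to\Stab(\kappa)$ is abelian by Proposition \ref{prop:sequence}. By Lemma \ref{lem:closure}(d) they are conjugate by the class of an automorphism of $X$. Conjugating the action by this automorphism gives the required lift of $\varphi$.
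\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:string}]
Put $A=\pi_1\AUT(G)$ and write $A^0=V/\Lambda$. The homomorphism induces maps $\varphi:K\to\OUT(G)$ and $u:U(1)\to A^0$. By naturality, $u_*\ell\in H^3(\B K;A)$ is the pullback along $\varphi$ of the first $k$-invariant of $\B\AUT(G)$. It vanishes by Theorem \ref{thm:lift}. Since $H^2(|\B K|;A/A^0)=0$, it already vanishes in $H^3(\B K;A^0)$.

Lift $u$ to a linear map $\tilde u:\R\to V$ with $\tilde u(1)\in\Lambda$. The Bockstein of $u_*\ell$ is $\ell\,\tilde u(1)\in\Lambda=H^4(|\B K|;\Lambda)$. As $\Lambda$ is torsion free, $\tilde u=0$.
\end{proof}

\paragraph{Remark.}
The corollary is special to stacks with one object. The string 2-group acts by translation on its own underlying finite-dimensional stack, and there its circle acts faithfully.

\subsection{Examples}

\paragraph{Example (string 2-groups).}
Let $G=\String_\ell(K)$ with $\ell\ne0$. The sheaves $\HH^j(\B K;U(1))$ for $j=0,1,2,3$ are $U(1),0,0,\Z$. By Proposition \ref{prop:sequence}, the Lie 3-group $\AUT(G)$ has homotopy sheaves $\Out(K)$, $Z(K)$ and $U(1)$. The last two agree with \cite{Weis}.

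\paragraph{Example (arithmetic groups).}
Let $f$ be a homogeneous integral polynomial of degree $m\ge2$ in $N$ variables. It defines a class in $H^{2m-1}(\B U(1)^N;U(1))$, and so a Lie $(2m-2)$-group $G$. Since the cohomology in degree $2m-2$ vanishes,
$$
 \OUT(G)=\{(g,\varepsilon)\in\GL_N(\Z)\times\{\pm1\}\ :\ g^*f=\varepsilon f\}.
$$
The split quadratic form gives the T-duality group of \cite{Waldorf}. Cartan's quartic in 56 variables gives a Lie 6-group whose outer automorphism group contains $E_7(\Z)$ with finite index.

\section{Universal gerbes}\label{sec:gerbes}

A \emph{$G$-gerbe} on a manifold $M$ is a locally trivial bundle over $M$ with fibre $\B G$. Such bundles are classified by maps $M\to\B\AUT(G)$ \cite{NSS}, and the universal one is
$$
 \B G\to\B\Aut_*(\B G)\to\B\AUT(G).
$$
If $G$ is a Lie $n$-group of type $F_n$, all three terms are presented by finite-dimensional simplicial manifolds, by Theorems \ref{thm:aut} and \ref{thm:recognition}. The classification also reduces to homotopy theory. The next proposition is known for strict 2-groups \cite{BS}.

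\begin{proposition}
For every Lie $m$-group $H$ and every manifold $M$, equivalence classes of maps $M\to\B H$ correspond bijectively to homotopy classes of maps $M\to|\B H|$.
\end{proposition}

\begin{proof}
By \cite{BBP}, for any stack $X$ on manifolds the set $[M,|X|]$ is the set of concordance classes of maps $M\to X$. It therefore suffices to show that every map $f:M\times\R\to\B H$ is pulled back from $M$, up to equivalence. We use induction along the tower. For $\B P_0$ this is the homotopy invariance of principal bundles.

For a layer $X\to Y$, we may assume that the composite of $f:M\times\R\to X$ with $X\to Y$ is pulled back from $M$. Then $f$ differs from the pullback of $f|_{M\times0}$ by a class in $H^k(M\times\R;A)$ which vanishes on $M\times0$. If $A$ is discrete, this class is zero. If $A=V/\Lambda$, it is zero as well, since $H^k(M\times\R;V)=0$ and so the Bockstein into $H^{k+1}(M\times\R;\Lambda)$ is injective.
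\end{proof}

\begin{corollary}
Let $G$ be a Lie $n$-group of type $F_n$. Then $G$-gerbes on $M$ are equivalent to principal bundles for the finite-dimensional Lie $(n+1)$-group $\AUT(G)$. Their equivalence classes are the homotopy classes of maps from $M$ to $|\B\AUT(G)|$, which has the homotopy type of a countable CW complex.
\end{corollary}

\appendix

\section{The criterion for quasi-Lie groups}\label{app:criterion}

\begin{proof}[Proof of Lemma \ref{lem:criterion}]
\emph{Step 1: reduction to transversals.} Let $a=\dim T$ and let $a+b$ be the rank of $(s,t)$. We may add to $R$ a second copy with $s$ and $t$ interchanged. A map from a manifold to $T\times T$ which factors through $T\times_QT$ lifts locally to $R$, so it has rank at most $a+b$.

For $r\in R$ put $F_r=dt(\ker ds)$, a subspace of dimension $b$ in the tangent space at $t(r)$. If $t(r)=t(r')$, the map $(s,s):R\times_{t,t}R\to T\times T$ has rank $a+\dim(F_r+F_{r'})$ at $(r,r')$. Hence $F_r=F_{r'}$. We obtain a distribution $F$ on $T$. It is a foliation, since the images under $t$ of the fibres of $s$ provide integral manifolds.

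The image of a small open set of $R$ is a submanifold of $T\times T$ of dimension $a+b$, submersive over both factors, whose tangent spaces contain $F\oplus F$. Locally it is therefore the preimage of the graph of a diffeomorphism between local leaf spaces. Lifting the diagonal to $R$, we see that in a small foliation chart $q$ factors through the local leaf space. Replace $T$ by a countable disjoint union of transversals. Then there are countably many local diffeomorphisms $h_i$ of $T$ with $qh_i=q$, such that every section of $T\times_QT$ lies locally in the graph of some $h_i$.

\emph{Step 2: uniqueness of lifts.} By Baire's theorem some $x_0\in T$ avoids, for every $i$, the boundary of the fixed set of $h_i$ within its domain. Any germ $h$ at $x_0$ with $qh=q$ and $h(x_0)=x_0$ is then the identity. For any $x\in T$, left translation by $q(x_0)q(x)^{-1}$ lifts to a germ $(T,x)\to(T,x_0)$. This germ is invertible, since its composite with a lift of the inverse translation is a germ of some $h_i$. So the same statement holds at $x$. It follows that two lifts to $T$ of a section of $Q$ which agree at a point agree near it.

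\emph{Step 3: the group.} Choose $e\in T$ with $q(e)=1$. Multiplication and inversion lift uniquely to germs preserving $e$, and by Step 2 they satisfy the group axioms. By Lie's third theorem this local group is a neighbourhood of $1$ in a simply connected Lie group $L$. By the monodromy principle $q$ extends from this neighbourhood to a homomorphism $L\to Q$. Its kernel is discrete by Step 2 and countable by Step 1.

The image $Q^0$ contains every section of $Q$ near any point where that section equals $1$. So $Q^0$ is normal and $Q/Q^0$ is discrete. The quotient is countable because $T$ has countably many components. Let $\Phi$ be the free group on a set of coset representatives. It acts on $Q^0$ by conjugation, and hence on $L$. The homomorphism $L\rtimes\Phi\to Q$ is an epimorphism with countable discrete kernel.
\end{proof}

\section{The criterion for Lie $n$-groups}\label{app:recognition}

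We prove the two implications of Theorem \ref{thm:recognition}.

\subsection{From simplicial manifolds to homotopy sheaves}

Let $X_\bullet$ present a Lie $n$-group, and write $*$ for the totally degenerate simplices. For $x\in X_m$, $m\ge1$, let $N_x\subset T_xX_m$ be the common kernel of all face maps. We claim that $\dim N_x$ does not depend on $x$.

The relative dimension of $X_m\to\Lambda^m_j(X)$ does not depend on $j$. This follows by induction on $m$, since $\Lambda^m_j$ is built from a vertex by filling $\binom ml$ horns of dimension $l$ for each $1\le l<m$.

Now let $y\in X_{m+1}$ and $i\ne j$. Let $N_{ij}\subset T_yX_{m+1}$ consist of the vectors which vanish on all faces other than the $i$th and $j$th, and on the intersection of those two. The $j$th horn map is a submersion. So $d_i:N_{ij}\to N_{d_iy}$ is onto, and its kernel is the kernel of the differential of that horn map. The same holds with $i$ and $j$ interchanged. Hence $\dim N_{d_iy}=\dim N_{d_jy}$. Taking $y=s_0x$ gives $\dim N_x=\dim N_{s_0d_mx}$. After $m$ such steps we reach $*$, which proves the claim.

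The boundary map $X_m\to X_{m-1}^{m+1}$ thus has constant rank, and its fibre $T$ over $(*,\dots,*)$ is a manifold. Put
$$
 R=\{y\in X_{m+1}: d_0y,\,d_1y\in T,\ d_iy=*\text{ for }i\ge2\}.
$$
Each of $d_0,d_1:R\to T$ is a pullback of a horn map. So $R$ is a manifold and both maps are submersions. The kernel of the differential of $(d_0,d_1)$ at $y$ is $N_y$, so this map has constant rank. By the description of the homotopy groups of a Kan complex, $T\to\pi_mX$ and $R\to T\times_{\pi_mX}T$ are epimorphisms. Lemma \ref{lem:criterion} shows that $\pi_mX$ is quasi-Lie. For $m=n$, uniqueness of fillers gives $\pi_nX=T$, which is a Lie group. \qed

\subsection{From homotopy sheaves to simplicial manifolds}

\begin{lemma}\label{lem:build}
Let $X\to Y$ be a map of pointed connected stacks with fibre $\B^kA$, where $k\geq1$ and $A$ is abelian. Suppose $A=\widetilde A/\Lambda$, with $\widetilde A$ a Lie group and $\Lambda$ countable.
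\begin{enumerate}
\item[(a)] If $\Omega Y$ is a Lie $(k+1)$-group, so is $\Omega X$.
\item[(b)] If $\Omega Y$ is a Lie $k$-group and $A$ is a Lie group, then $\Omega X$ is a Lie $k$-group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_\bullet$ be a presentation of $Y$ as in the hypothesis. We use a standard way of refining hypercovers, which goes back to Verdier. Let $p\ge1$, and let $(U_\alpha)$ be a countable open cover of $Y_p$ with $*$ in exactly one member. An $m$-simplex of the refinement $Y'_\bullet$ is a point $y\in Y_m$ together with, for every $\theta:[p]\to[m]$, a label $\alpha$ such that $\theta^*y\in U_\alpha$.

Then $Y'_0=\pt$, and $Y'_m$ is a countable disjoint union of open subsets of $Y_m$. Labels can always be extended locally. So $Y'_\bullet\to Y_\bullet$ is a local trivial fibration, and the horn maps of $Y'_\bullet$ are surjective submersions. For $m>p+1$ a horn carries all the labels, so uniqueness of fillers in these dimensions is preserved. The map $Y'_p\to Y_p$ factors through $\coprod U_\alpha$.

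Let $\kappa\in H^{k+1}(Y;A)$ classify $X$, and consider the spectral sequence $H^q(Y_p;A)\Rightarrow H^{p+q}(Y;A)$. As $Y_0=\pt$, the class $\kappa$ has filtration at least $1$. If it has filtration $p\le k$, its leading term in $H^{k+1-p}(Y_p;A)$ vanishes on some open cover. Refining at level $p$ therefore raises the filtration. After refining at the levels $1,\dots,k$ in turn, we obtain a presentation $Y'_\bullet$ on which $\kappa$ is given by a normalized cocycle $c:Y'_{k+1}\to A$. It has unique fillers above dimension $k+1$.

Define $E_m$ to be the sheaf of pairs $(y,a)$ as follows. We take $y\in Y'_m$, and $a$ assigns an element of $\widetilde A$ to each nondegenerate $k$-face of $\Delta^m$ and the unit to each degenerate one. The image $\bar a$ in $A$ is required to satisfy
$$
 \delta\bar a=y^*c .
$$
Here the value on a face is taken in the fibre of the local system at its initial vertex. The simplicial operators then act on $a$ by restriction alone, so no action of $\pi_1Y$ on $\widetilde A$ is needed. With $A$ in place of $\widetilde A$ this is the usual model of the bundle with class $\kappa$. The map from $E_\bullet$ to that model is a local trivial fibration, so $E_\bullet$ presents $X$.

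We have $E_0=\pt$. Consider the relative horn map $E_m\to\Lambda^m_i(E)\times_{\Lambda^m_i(Y')}Y'_m$. For $m<k$ it is an isomorphism. For $m=k$ it is a projection with fibre $\widetilde A$. For $m=k+1$ it is a covering with fibre $\Lambda$, since the equation determines $\bar a$ on the missing face. For $m>k+1$ it is an isomorphism, since $\delta c=0$. By induction all $E_m$ are manifolds, and (a) follows.

For (b), take $\widetilde A=A$ and write $\sim$ for homotopy relative to the boundary. Before the last refinement, the presentation of $Y$ had unique fillers above dimension $k$, so that $\sim$ was equality on its $k$-simplices. Hence $Y'_k/{\sim}$ is obtained from $Y'_k$ by forgetting the last label attached to $\theta=\mathrm{id}_{[k]}$, and it is a manifold. Since $\pi_{k+1}Y=0$, the map $E_k/{\sim}\to Y'_k/{\sim}$ is a principal $A$-bundle. So $E_k/{\sim}$ is a manifold too.

Now form the truncation of $E_\bullet$ which replaces $E_k$ by $E_k/{\sim}$ and identifies higher simplices whose corresponding $k$-faces are homotopic, as in \cite{Henriques}. It is locally Kan, has unique fillers above dimension $k$, and presents $\tau_{\le k}X=X$. Its horn maps in dimension $k$ are surjective submersions, because their composites with the surjection from $E_k$ are. Its higher levels are horn spaces, and hence manifolds.
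\end{proof}

Finally let $G$ be a quasi-Lie $n$-group such that $\pi_n\B G$ is a Lie group. For $n=1$ there is nothing to prove. For $n\ge2$, apply Lemma \ref{lem:build}(a) along the tower of $\tau_{\le n-1}\B G$ from Lemma \ref{lem:tower}, starting with the nerve of $P_0$. This shows that $\Omega\tau_{\le n-1}\B G$ is a Lie $n$-group. Lemma \ref{lem:build}(b), with $k=n$ and $A=\pi_n\B G$, then shows that $G$ is a Lie $n$-group. \qed

\end{document}
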